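\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\partial\overline{\partial}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[A short proof of the extension theorem for cohomology classes]
{A short proof of the extension theorem\\ for cohomology classes\\
on non reduced analytic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

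\begin{abstract}
We give a short proof of the Cao--Demailly--Matsumura extension theorem on
holomorphically convex K\"ahler manifolds. It also yields the stronger form
due to Zhou and Zhu, where the weight has arbitrary singularities. Singular
metrics are smoothed only by convolution in coordinate balls. No global
regularization, resolution of singularities or strong openness theorem is
used.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The aim of this note is to derive the extension theorem of Cao, Demailly and
Matsumura \cite[Theorem~1.1]{CDM17} from the K\"ahler identities, elementary
Hilbert space theory and classical facts on coherent sheaves.

Let $X$ be an $n$-dimensional complex manifold with canonical bundle $K_X$,
and let $E\to X$ be a holomorphic line bundle. By a \emph{singular hermitian
metric} on $E$ we mean a metric $h=e^{-\varphi}$ whose local weights $\varphi$
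are \emph{quasi-psh}, that is, locally sums of a psh function
$\not\equiv-\infty$ and a smooth function. Weights that agree almost
everywhere are identified. The curvature current is
$\Theta_{E,h}=i\ddbar\varphi$, and the multiplier ideal sheaf $\cI(h)$
consists of the holomorphic germs $F$ such that $|F|^2e^{-\varphi}$ is locally
integrable. We prove the following statement.

\begin{thm}[\cite{CDM17}, \cite{ZZ22}]\label{main}
Let $X$ be a holomorphically convex K\"ahler manifold, $(E,h)$ a holomorphic
line bundle with a singular hermitian metric, and $\psi\in L^1_{\rm loc}(X)$ a
real function that is locally bounded above. Suppose that, for some continuous
function $\delta>0$ on $X$, the inequality of currents
\begin{equation}\label{curv}
\Theta_{E,h}+(1+\alpha\delta)\,i\ddbar\psi\geq0
\end{equation}
holds for all $\alpha\in[0,1]$. Then for every $q\geq0$ the natural map
\begin{equation}\label{inj}
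H^q(X,K_X\otimes E\otimes\cI(he^{-\psi}))\to H^q(X,K_X\otimes E\otimes\cI(h))
\end{equation}
is injective, and the restriction map
\begin{equation}\label{surj}
H^q(X,K_X\otimes E\otimes\cI(h))\to
H^q(X,K_X\otimes E\otimes\cI(h)/\cI(he^{-\psi}))
\end{equation}
is surjective.
\end{thm}

\begin{remark}
The case $\alpha=0$ of \eqref{curv} says that $he^{-\psi}$ has psh weights. In
particular $i\ddbar\psi$ has measure coefficients, so it can be multiplied by
$\delta$. The theorem of \cite{CDM17} is the case where $\psi$ is quasi-psh
with neat analytic singularities. That assumption was removed by Zhou and Zhu
\cite[Theorem~1.1]{ZZ22}, and a version with optimal $L^2$ estimates was
recently obtained by Qing, Zhou and Zhu \cite{QZZ26}.
\end{remark}

The idea of the proof is as follows. A class in the kernel of \eqref{inj} is
represented by a form $u=\dbar v$, where $u$ is locally $L^2$ for $he^{-\psi}$
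but $v$ only for $h$. We show that the harmonic part $w$ of $u$ is orthogonal
to $u$. For this we truncate $v$ by a function of $\psi$ and integrate by
parts. The error involves the contraction $(\dbar\psi)^*w$, which the Bochner
formula forces to vanish. This outline belongs to Enoki's approach to
injectivity theorems \cite{Eno93} (see also \cite{Ohs05}, \cite{FM21}), and it
underlies the second proof in \cite[Section~3]{CDM17}.

Much of the work in \cite{CDM17} and \cite{ZZ22} comes from regularizing the
metrics globally, which loses positivity and leaves singularities along
analytic sets. We keep a single singular metric and a single harmonic form, and
we smooth only in coordinate balls. There, convolution preserves all the
inequalities \eqref{curv} at once (for constant $\delta$), so the simultaneous
approximation of two weights, an idea of \cite{ZZ22}, is immediate.

The closest precedent for this local method is due to Chen, Shao, Wang and Zhou
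\cite[Proposition~3.1]{CSWZ26}. In their work on the growth of cohomology, they
prove a Siu type inequality for harmonic forms of a singular metric on a
compact K\"ahler manifold, by local approximation and a partition of unity.
Step~\ref{s2} below is a variant of their approximation lemma, and the
positivity of the functional $T$ in Step~\ref{s3} is a form of their
inequality; we prove both directly. The additional point is to retain the
curvature term. For a suitable weight it controls the contraction with
$\dbar\psi$, and it tends to zero in each ball. The integration by parts can
then also be done ball by ball, before passing to the limit, and the
approximations never have to be glued.

\medskip
Besides the K\"ahler identities, Friedrichs' lemma and basic functional
analysis, we use the following standard facts.

\smallskip\noindent
{\bf(A)} For a singular hermitian metric $H$ on $E$, let $\cL^q_H$ be the sheaf
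of $E$-valued $(n,q)$-forms $u$ such that $u$ and $\dbar u$ are locally $L^2$
for $H$. The sheaf $K_X\otimes E\otimes\cI(H)$ is coherent (Nadel), and
$(\cL_H^\bullet,\dbar)$ is a fine resolution of it, by H\"ormander's theorem on
balls; see \cite[Chapter~5]{Dem12}. The $L^2$ norms of $u$ and $\dbar u$ on
compact sets make $\cL^q_H(X)$ a Fr\'echet space.

\smallskip\noindent
{\bf(B)} A holomorphically convex manifold has a proper holomorphic map onto a
Stein space (Remmert). If $\pi:X\to S$ is any proper holomorphic map to a Stein
space and $\cF$ is coherent, then $R^q\pi_*\cF$ is coherent (Grauert). Hence,
by Cartan's Theorem~B and the Leray spectral sequence,
\begin{equation}\label{leray}
H^q(X,\cF)\simeq H^0(S,R^q\pi_*\cF)\qquad\text{as $\cO(S)$-modules};
\end{equation}
see \cite{GR84}. If $\Omega\subset\mathbb C^N$ is open and
$\cR\subset\cO_\Omega^r$ is a coherent subsheaf, then $\cR(\Omega)$ is closed
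in $\cO(\Omega)^r$ for locally uniform convergence (closure of modules,
\cite[Section~II.D]{GuR65}).

\smallskip\noindent
{\bf(C)} Let $\omega$ be a K\"ahler form. We write $\xi^*$ for the pointwise
adjoint of $\xi\wedge{}$, and $\Lambda=\omega^*$. For an $(n,q)$-form $w$, the
number $\langle\gamma\wedge\Lambda w,w\rangle$ is a nondecreasing function of
the real $(1,1)$-form $\gamma$. It equals $q|w|^2$ if $\gamma=\omega$, and
$|(\dbar f)^*w|^2$ if $\gamma=i\partial f\wedge\dbar f$ with $f$ real. The
density $|w|^2_\omega\,dV_\omega$ is a nonincreasing function of $\omega$. See
\cite[Chapters~VI--VIII]{Dem-book}.

\medskip
The one a priori estimate that we need concerns smooth weights. It is a special
case of the twisted Bochner--Kodaira formula of \cite{OT87}, or of Siu's
$\ddbar$-formula \cite{Siu82}, with a test function as twisting factor.

\begin{proposition}\label{bochner}
Let $B\subset\mathbb C^n$ be an open set with a K\"ahler form $\omega$ and a
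smooth weight $\Phi$. Put
$\lla a,b\rra=\int_B\langle a,b\rangle e^{-\Phi}dV_\omega$, and let $\dbar^*$
be the corresponding formal adjoint. Let $w$ be an $L^2_{\rm loc}$ form of type
$(n,q)$, $q\geq1$, such that $\dbar w=0$ and $s:=\dbar^*w\in L^2_{\rm loc}$.
Then for every $\rho\in C_c^\infty(B)$ with $\rho\geq0$,
\[
\lla\rho\,i\ddbar\Phi\wedge\Lambda w,w\rra\leq
\lla i\ddbar\rho\wedge\Lambda w,w\rra+\lla\rho s,s\rra
-2\operatorname{Re}\lla\dbar\rho\wedge s,w\rra .
\]
\end{proposition}

\begin{proof}
Convolving the coefficients of $w$ gives smooth $\dbar$-closed forms
$w_\varepsilon$ with $w_\varepsilon\to w$ and, by Friedrichs' lemma
\cite[VIII, \S3]{Dem-book}, $\dbar^*w_\varepsilon\to s$ in $L^2_{\rm loc}$. So
we may assume that $w$ is smooth. Put $D'=\partial-\partial\Phi\wedge{}$ and
$a=D'^*w$. Since $D'w=0$ and $\dbar w=0$, the K\"ahler identities read
\[
s=iD'\Lambda w,\qquad a=-i\dbar\Lambda w,\qquad
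(\dbar\rho)^*w=-i\partial\rho\wedge\Lambda w .
\]
Apply $\dbar$ to the first and third of these. As
$D'\dbar+\dbar D'=\ddbar\Phi\wedge{}$, we get
\[
i\ddbar\Phi\wedge\Lambda w=\dbar s-D'a,\qquad
i\ddbar\rho\wedge\Lambda w=\dbar\big((\dbar\rho)^*w\big)+\partial\rho\wedge a .
\]
Therefore
\[
(\rho\,i\ddbar\Phi-i\ddbar\rho)\wedge\Lambda w
=\dbar\big(\rho s-(\dbar\rho)^*w\big)-\dbar\rho\wedge s-D'(\rho a).
\]
The inner product of the right side with $w$ is
$\lla\rho s,s\rra-2\operatorname{Re}\lla\dbar\rho\wedge s,w\rra
-\lla\rho a,a\rra$, and $\lla\rho a,a\rra\geq0$.
\end{proof}

As in \cite{CDM17}, holomorphic convexity serves to localize over a Stein base
and to ensure that a limit of coboundaries is a coboundary. The latter fact is
classical (see \cite[Lemma~II.1]{Pri71}). We prove it directly for $L^2$ forms,
so that no comparison with \v Cech cochains is needed.

\begin{lemma}\label{closed}
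Let $p:M\to\Omega$ be a proper holomorphic map from a complex manifold to the
unit ball of $\mathbb C^N$. Let $(E,H)$ be a line bundle on $M$ with a singular
hermitian metric, let $\cF=K_M\otimes E\otimes\cI(H)$, and let $q\geq1$. If
$R^qp_*\cF$ is generated by finitely many global sections, then
$\dbar\cL_H^{q-1}(M)$ is closed in $Z=\{u\in\cL^q_H(M)\,;\ \dbar u=0\}$.
\end{lemma}

\begin{proof}
The generators define a surjection $\cO_\Omega^r\to R^qp_*\cF$ with coherent
kernel $\cR$. By (A) and \eqref{leray} they are represented by forms
$e_1,\dots,e_r\in Z$. Consider the continuous linear map of Fr\'echet spaces
\[
P:\cO(\Omega)^r\times\cL_H^{q-1}(M)\to Z,\qquad
P(F,s)=\sum_l(F_l\circ p)\,e_l+\dbar s .
\]
It is surjective by Theorem~B and \eqref{leray}, hence open. Moreover $P(F,s)$
is a coboundary if and only if $F\in\cR(\Omega)$. So the complement of the
coboundaries in $Z$ is the image under $P$ of the set
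$\{(F,s)\,;\ F\notin\cR(\Omega)\}$, which is open by (B).
\end{proof}

\section{Proof of the extension theorem}

We first prove an approximation statement, which contains all the analysis.
Theorem~\ref{main} will follow by combining it with Lemma~\ref{closed}.

\begin{thm}\label{approx}
Let $(M,\omega)$ be an $n$-dimensional K\"ahler manifold with a smooth psh
exhaustion function $f$ such that $i\partial f\wedge\dbar f\leq\omega$. Let
$(E,h)$ be a line bundle on $M$ with a singular hermitian metric, and let
$\psi\in L^1_{\rm loc}(M)$ be bounded above and satisfy \eqref{curv} with a
constant $\delta>0$. Let $q\geq1$, and let $v$ be an $E$-valued $(n,q-1)$-form
such that $v$ is $L^2$ for $h$ and $u=\dbar v$ is $L^2$ for $he^{-\psi}$. Then
$u$ lies in the closure of $\dbar\cD$ in $L^2(he^{-\psi})$, where $\cD$ is the
space of $E$-valued $(n,q-1)$-forms $s$ such that $s$ and $\dbar s$ are both
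$L^2$ for $he^{-\psi}$.
\end{thm}

\begin{proof}
The argument has four steps.

\begin{step}[Choice of the metric]\label{s1}
Put
\[
g(t)=\log\big(e^t+e^{(1+\delta)t}\big),\qquad H=he^{-g(\psi)} .
\]
Then $1<g'<1+\delta$ and $g''>0$. The function
$g(\psi)-\psi=\log(1+e^{\delta\psi})$ is bounded, so $H$ and $he^{-\psi}$
define equivalent $L^2$ norms. From now on $\lla\cdot,\cdot\rra$ and
$\|\cdot\|$ refer to $H$ and $\omega$ on $M$. Let $w$ be $u$ minus its
orthogonal projection onto the closure of $\dbar\cD$. The weights of $H$ are
locally bounded above, so convergence in norm implies convergence of
distributions. Hence
\begin{equation}\label{harm}
\dbar w=0,\qquad \lla\dbar s,w\rra=0\quad(s\in\cD),\qquad
\|w\|^2=\lla u,w\rra .
\end{equation}
We have to show that $\lla u,w\rra=0$.

Choose a locally finite covering of $M$ by coordinate balls $B_j$, each
relatively compact in a chart on which $E$ is trivial and the weight $\varphi$
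of $h$ is the sum of a psh and a smooth function. Let
$\rho_j\in C_c^\infty(B_j)$, $\rho_j\geq0$, be a partition of unity.

Fix one ball $B=B_j$. Near $\overline B$, let $\varphi_\nu$ and $\psi_\nu$ be
the convolutions of $\varphi$ and $\psi$ with the same standard radial
mollifier, whose radius decreases to $0$ as $\nu\to\infty$. By \eqref{curv},
the smooth functions $\varphi_\nu+c\psi_\nu$ are psh and decrease with $\nu$,
for each constant $c\in[1,1+\delta]$. The weight of $H$ is
$\Phi=\varphi+g(\psi)$, and we set
\[
\Phi_\nu=\varphi_\nu+g(\psi_\nu)
=\log\big(e^{\varphi_\nu+\psi_\nu}+e^{\varphi_\nu+(1+\delta)\psi_\nu}\big).
\]
Almost everywhere on $B$, with $C$ independent of $\nu$, we have
\begin{equation}\label{conv}
\psi_\nu\to\psi,\qquad \Phi_\nu\downarrow\Phi,\qquad \Phi_\nu\leq C,\qquad
e^{-\varphi_\nu}\leq Ce^{-\varphi}.
\end{equation}
The last inequality holds because $\varphi$ is quasi-psh. Since $g'$ takes its
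values in $[1,1+\delta]$, we also have
\begin{equation}\label{gain}
\begin{split}
i\ddbar\Phi_\nu&=i\ddbar\varphi_\nu+g'(\psi_\nu)\,i\ddbar\psi_\nu
+g''(\psi_\nu)\,i\partial\psi_\nu\wedge\dbar\psi_\nu\\
&\geq g''(\psi_\nu)\,i\partial\psi_\nu\wedge\dbar\psi_\nu .
\end{split}
\end{equation}
On $B$ we view $E$-valued forms as scalar forms, and pointwise norms refer to
$\omega$ alone. We write
$\lla a,b\rra_\nu=\int_B\langle a,b\rangle e^{-\Phi_\nu}dV_\omega$, with norm
$\|\cdot\|_\nu$, while $L^2(B)$ denotes the unweighted space.
\end{step}

\begin{step}[Local approximation of the harmonic form]\label{s2}
Let $V$ be the space of $E$-valued $(n,q-1)$-forms $\sigma$ on $M$ that vanish
outside $B$ and are such that $\sigma$ and $\dbar\sigma$ have $L^2$
coefficients. Here $\dbar\sigma$ is taken in the sense of distributions
\emph{on all of $M$}. As $\Phi_\nu$ is bounded on $B$ for each $\nu$, this is a
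Hilbert space for the norm
$(\|\sigma\|_\nu^2+\|\dbar\sigma\|_\nu^2)^{1/2}$. Let $s_\nu\in V$ be the Riesz
representative of the functional $\sigma\mapsto\lla\dbar\sigma,w\rra_\nu$, and
put $w_\nu=w-\dbar s_\nu$. Thus
\begin{equation}\label{euler}
\dbar w_\nu=0,\qquad
\lla\dbar\sigma,w_\nu\rra_\nu=\lla\sigma,s_\nu\rra_\nu\quad(\sigma\in V).
\end{equation}
In particular $\dbar^*w_\nu=s_\nu$ on $B$, for the weight $\Phi_\nu$. We claim
that, after passing to a subsequence,
\begin{equation}\label{strong}
\|s_\nu\|_\nu\to0,\qquad
w_\nu e^{-\Phi_\nu/2}\to we^{-\Phi/2}\quad\text{in }L^2(B).
\end{equation}

Indeed, $\sigma=s_\nu$ in \eqref{euler} gives
\begin{equation}\label{energy}
\|s_\nu\|_\nu^2+\|\dbar s_\nu\|_\nu^2=\lla\dbar s_\nu,w\rra_\nu .
\end{equation}
Since $\|w\|_\nu\leq\|w\|$, the left side is at most $\|w\|^2$. Along a
subsequence, $s_\nu e^{-\Phi_\nu/2}$ and $(\dbar s_\nu)e^{-\Phi_\nu/2}$
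therefore have weak limits $a$ and $b$ in $L^2(B)$. By \eqref{conv},
$e^{\Phi_\nu/2}\to e^{\Phi/2}$ boundedly almost everywhere. So
$s_\nu\to s:=ae^{\Phi/2}$ and $\dbar s_\nu\to be^{\Phi/2}$ weakly in $L^2(B)$,
and hence, after extension by zero, as distributions on $M$. It follows that
$\dbar s=be^{\Phi/2}$ on $M$ and that $s\in\cD$. On the other hand
$we^{-\Phi_\nu/2}\to we^{-\Phi/2}$ strongly in $L^2(B)$, by dominated
convergence. Thus the right side of \eqref{energy} tends to
$\lla\dbar s,w\rra$, which is $0$ by \eqref{harm}. So $\|s_\nu\|_\nu$ and
$\|w_\nu-w\|_\nu$ tend to $0$, and \eqref{strong} follows. We fix such a
subsequence for each ball $B_j$.
\end{step}

\begin{step}[Vanishing of the curvature term]\label{s3}
For real $\rho\in C_c^\infty(M)$, define
\[
T(\rho)=\lla i\ddbar\rho\wedge\Lambda w,w\rra .
\]
This is linear in $\rho$ and does not involve the approximations. Suppose that
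$\rho\geq0$ has compact support in $B=B_j$, and apply
Proposition~\ref{bochner} to $w_\nu$ and $\Phi_\nu$. By \eqref{strong}, the
right side of that inequality tends to $T(\rho)$. Bounding the left side from
below by means of \eqref{gain} and (C), we obtain
\begin{equation}\label{local}
0\leq\limsup_{\nu\to\infty}\int_B\rho\,g''(\psi_\nu)\,
|(\dbar\psi_\nu)^*w_\nu|^2e^{-\Phi_\nu}dV_\omega\leq T(\rho).
\end{equation}

Take a smooth nonincreasing function $\theta$ on $\mathbb R$ with $\theta(t)=1$
for $t\leq1$ and $\theta(t)=0$ for $t\geq2$, and put
$\eta_k=\theta(f/k)\in C_c^\infty(M)$. Since $f$ is psh, $\theta'\leq0$ and
$i\partial f\wedge\dbar f\leq\omega$, there is a constant $C_0$ such that
\begin{equation}\label{cutoff}
|\dbar\eta_k|\leq C_0k^{-1},\qquad i\ddbar\eta_k\leq C_0k^{-2}\omega .
\end{equation}
By (C), this gives
\[
\sum_jT(\eta_k\rho_j)=T(\eta_k)\leq C_0\,q\,k^{-2}\|w\|^2 .
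\]
The sum is finite, and its terms are nonnegative by \eqref{local}. For fixed
$j$ we have $\eta_k\rho_j=\rho_j$ when $k$ is large, so $T(\rho_j)=0$. Going
back to \eqref{local}, we find that on each ball $B=B_j$
\begin{equation}\label{vanish}
\varepsilon_\nu:=\int_B\rho_j\,g''(\psi_\nu)\,
|(\dbar\psi_\nu)^*w_\nu|^2e^{-\Phi_\nu}dV_\omega\longrightarrow0 .
\end{equation}
\end{step}

\begin{step}[Integration by parts]\label{s4}
Fix $j$, $k$ and a real function $\chi\in C_c^\infty(\mathbb R)$, and put
$\rho=\eta_k\rho_j\leq\rho_j$. The function $(\chi^2+(\chi')^2/g'')e^{-g}$ is
bounded on $\mathbb R$. So by \eqref{conv} there is a constant $C_1$,
independent of $\nu$, such that
\begin{equation}\label{dom}
\Big(\chi(\psi_\nu)^2+\frac{\chi'(\psi_\nu)^2}{g''(\psi_\nu)}\Big)
e^{-\Phi_\nu}\leq C_1e^{-\varphi}\qquad\text{on }B=B_j .
\end{equation}
As $\psi$ is bounded above, $u$ is $L^2$ for $h$. Hence so are $\rho v$ and
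$\dbar(\rho v)=\rho u+\dbar\rho\wedge v$. In particular
$\sigma=\chi(\psi_\nu)\rho v$ belongs to $V$, and \eqref{euler} gives
\begin{multline}\label{parts}
\lla\chi(\psi_\nu)\dbar(\rho v),w_\nu\rra_\nu\\
=\lla\chi(\psi_\nu)\rho v,s_\nu\rra_\nu
-\lla\chi'(\psi_\nu)\rho v,(\dbar\psi_\nu)^*w_\nu\rra_\nu .
\end{multline}
By \eqref{dom} and the Cauchy--Schwarz inequality, the modulus of the right
side is at most
\[
\Big(C_1\int_B|v|^2e^{-\varphi}dV_\omega\Big)^{1/2}
\big(\|s_\nu\|_\nu+\varepsilon_\nu^{1/2}\big),
\]
which tends to $0$ by \eqref{strong} and \eqref{vanish}. On the left side,
\eqref{conv}, \eqref{dom} and dominated convergence show that
\[
\chi(\psi_\nu)\,\dbar(\rho v)\,e^{-\Phi_\nu/2}\to
\chi(\psi)\,\dbar(\rho v)\,e^{-\Phi/2}\qquad\text{in }L^2(B).
\]
In view of \eqref{strong}, the limit of \eqref{parts} is thus
$\lla\chi(\psi)\dbar(\eta_k\rho_jv),w\rra=0$. Summing over $j$ yields
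\[
\lla\chi(\psi)\eta_ku,w\rra=-\lla\dbar\eta_k\wedge\chi(\psi)v,w\rra .
\]
Here $\|\chi(\psi)v\|<\infty$, because $\chi^2e^{-g}$ is bounded and $v$ is
$L^2$ for $h$. Letting $k\to\infty$ and using \eqref{cutoff}, we get
$\lla\chi(\psi)u,w\rra=0$. Finally take $\chi(t)=\theta(|t|/m)$ and let
$m\to\infty$. Since $\psi$ is finite almost everywhere, dominated convergence
gives $\lla u,w\rra=0$.
\end{step}

By \eqref{harm} we conclude that $w=0$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the long exact cohomology sequence, the surjectivity of \eqref{surj} in
degree $q$ follows from the injectivity of \eqref{inj} in degree $q+1$.
Injectivity is clear in degree $0$. So let $q\geq1$, put
$\cF=K_X\otimes E\otimes\cI(he^{-\psi})$, and let $\beta\in H^q(X,\cF)$ lie in
the kernel of \eqref{inj}. By (A), $\beta$ is represented by a form
$u\in\cL^q_{he^{-\psi}}(X)$ such that $u=\dbar v$ with $v\in\cL_h^{q-1}(X)$.

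Let $\pi:X\to S$ be a proper holomorphic map onto a Stein space. By
\eqref{leray}, it suffices to show that every point of $S$ has a neighborhood
$U$ such that $\beta$ vanishes on $M=\pi^{-1}(U)$. Choose $U\Subset S$ so that
$R^q\pi_*\cF$ is generated on $U$ by finitely many sections, and so that $U$
has a closed embedding $\iota$ into the unit ball $\Omega$ of some
$\mathbb C^N$. Then $p=\iota\circ\pi:M\to\Omega$ is proper, and
$R^qp_*\cF=\iota_*(R^q\pi_*\cF|_U)$ satisfies the hypothesis of
Lemma~\ref{closed}.

Since $M\Subset X$, the function $\psi$ is bounded above on $M$ and
$\delta_0=\inf_M\delta>0$. Combining the cases $\alpha=0$ and $\alpha=1$ of
\eqref{curv} with the nonnegative continuous coefficients $1-\delta_0/\delta$
and $\delta_0/\delta$, we see that \eqref{curv} holds on $M$ with the constant
$\delta_0$. Let $\omega_X$ be a K\"ahler form on $X$, and define on $M$
\[
f=-\log(1-|p|^2),\qquad \omega=\omega_X+i\ddbar f .
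\]
Then $f$ is a smooth exhaustion function with
$i\ddbar f=e^f\,i\ddbar|p|^2+i\partial f\wedge\dbar f$, so $f$ is psh and
$i\partial f\wedge\dbar f\leq\omega$. On $M\Subset X$, the forms $u$ and $v$
are $L^2$ for $he^{-\psi}$ and $h$ respectively, with respect to $\omega_X$. By
(C) the same is true with respect to $\omega\geq\omega_X$.
Theorem~\ref{approx} now shows that $u|_M$ lies in the closure of
$\dbar\cL^{q-1}_{he^{-\psi}}(M)$, and Lemma~\ref{closed} gives $\beta|_M=0$.
\end{proof}

\begin{remark}
For comparison, both proofs in \cite{CDM17} use resolution of singularities,
the equisingular approximation theorem of \cite{DPS01}, and complete K\"ahler
metrics on complements of analytic sets. The first also solves
$\dbar$-equations with an error term and converts the solutions into \v Cech
cochains with estimates. The second also uses the strong openness theorem
\cite{GZ15}, a vanishing theorem for higher direct images, and the analysis of
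families of harmonic forms from \cite{FM21}. The proof in \cite{ZZ22} adapts
the regularization of \cite{Dem94} to two weights, solves twisted
$\dbar$-equations with an error term outside analytic sets, and needs a
topology on the cohomology of the quotient sheaf (on this point see
\cite[Remark~2.11]{QZZ26}). None of these tools is used above.
\end{remark}

\begin{remark}
In Steps~\ref{s2}--\ref{s4} only the convolutions $\psi_\nu$ are
differentiated, never $\psi$ itself. This is why the nature of the
singularities of $\psi$ plays no role. In particular the proof also covers the
injectivity theorems of Koll\'ar--Enoki type that are deduced from
Theorem~\ref{main} in \cite[Section~2]{ZZ22}.
\end{remark}

\end{document}
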